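\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheoremstyle{dashed}{1em}{1em}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\theoremstyle{dashed}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newcommand{\para}[1]{\subsection{#1}\textbf{---}\;}
\newcommand{\parref}[1]{{\bf\ref{#1}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fA}{\mathfrak{A}}
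\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Alb}{\mathbf{Alb}}
\newcommand{\Ab}{\mathbf{Ab}_X^{m+1}}
\newcommand{\Pic}{\mathbf{Pic}^0_{\FF,\mathrm{red}}}
\newcommand{\CHalg}{\mathrm{CH}^{m+1}(X)_{\mathrm{alg}}}

\title{The Abel--Jacobi isogeny of a \(q\)-bic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng showed that the intermediate Jacobian of a smooth \(q\)-bic hypersurface
of dimension \(2m+1\) in characteristic \(p\) is purely inseparably isogenous
to the Albanese variety of its Fano scheme of \(m\)-planes. This paper
determines the isogeny for every \(m\) and \(q\). Both Dieudonn\'e modules are
computed as explicit lattices in middle crystalline cohomology: that of the
intermediate Jacobian is the largest Dieudonn\'e submodule, and that of the
Albanese variety is generated by one vector under the finite unitary group.
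From dimension five onwards, the isogeny is an isomorphism exactly when \(q\)
is \(p\) or \(p^2\). In all cases, the Fano scheme embeds in the intermediate
Jacobian, whose points are in bijection with the algebraically trivial classes
of \(m\)-cycles.
\end{abstract}
\maketitle

\section*{Introduction}
Let \(\kk\) be an algebraically closed field of characteristic \(p > 0\), let
\(q = p^f\) with \(f \geq 1\), and let \(m \geq 1\). Every smooth \(q\)-bic
hypersurface of dimension \(2m+1\) over \(\kk\) is projectively equivalent to
\[
X := \{x_1^{q+1} + \cdots + x_{2m+3}^{q+1} = 0\} \subset \PP^{2m+2}.
\]
The \(m\)-planes in \(X\) form a smooth projective variety \(\FF\) of dimension
\(m+1\). The intermediate Jacobian \(\Ab\) is the abelian variety receiving the
universal regular homomorphism from the group \(\CHalg\) of algebraically
trivial classes of \(m\)-cycles. Cheng proves in \cite[6.14]{Che23} that the
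universal family \(\LL\) of \(m\)-planes gives a chain of purely inseparable
isogenies
\[
J \xrightarrow{\iota_*} \Alb_\FF \xrightarrow{\LL_*} \Ab
\xrightarrow{\LL^*} \Pic \xrightarrow{\iota^*} J,
\]
where \(J\) is the product of the Jacobians of certain Hermitian curves in
\(\FF\), described in \parref{special}. For a complex cubic threefold, the maps
corresponding to \(\LL_*\) and \(\LL^*\) are isomorphisms, by Clemens and
Griffiths \cite{CG}. For \(q\)-bics, the kernels are left undetermined in
\cite{Che23}, and the sequel \cite{Che24} points to the exact relation between
these abelian varieties as a problem. This paper solves it in every dimension.

The answer is phrased in \(H := \HH^{2m+1}_{\mathrm{cris}}(X/W)\), where \(W\)
is the ring of Witt vectors of \(\kk\). This module has a basis of eigenvectors
\(e_a\) for the diagonal automorphisms of \(X\). It is indexed by the tuples
\(a = (a_1,\ldots,a_{2m+3})\) of nonzero residues modulo \(q+1\) with sum zero.
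Writing \(\langle t \rangle\) for the fractional part of \(t\), set
\[
u_j(a) := m + 1 - \sum\nolimits_i \Big\langle \frac{p^j a_i}{q+1} \Big\rangle \in \ZZ,
\]
which is \(m\) minus the Hodge level of \(e_{p^j a}\). Extract two numbers from
the list \(u_0(a),\ldots,u_{f-1}(a)\):
\[
\mu(a) := \sum_{j = 0}^{f-1} \max\{u_j(a), 0\},
\qquad
\nu(a) := \max_{0 \leq k \leq f}
\max\Big\{\sum_{0 \leq j < k} u_j(a),\; \sum_{k \leq j < f} u_j(a)\Big\}.
\]
So \(\mu\) is the largest sum of any of the terms, whereas \(\nu\) is the
largest sum of an initial or a final segment. With \(\Phi\) the crystalline
Frobenius, equip \(H[1/p]\) with \(\sF := p^{-m}\Phi\) and \(\sV := p\sF^{-1}\).

\begin{IntroTheorem}\label{thm-A}
The covariant Dieudonn\'e modules of \(\Alb_\FF\), \(\Ab\), and \(\Pic\) are the
lattices
\[
\bigoplus\nolimits_a p^{\mu(a)} W e_a \;\subseteq\;
\bigoplus\nolimits_a p^{\nu(a)} W e_a \;\subseteq\;
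\bigoplus\nolimits_a p^{-\mu(-a)} W e_a
\]
in \(H[1/p]\), the inclusions being \(\LL_*\) and \(\LL^*\). The middle lattice
is the largest submodule of \(H\) that is stable under \(\sF\) and \(\sV\).
\end{IntroTheorem}

The first lattice is computed in \parref{albanese} and the others in
\parref{universal}. The last assertion is a counterpart of the description of
an algebraic intermediate Jacobian by a Hodge structure of level one. Here it
holds integrally, and families of cycles attain the bound imposed by Frobenius.
Theorem \ref{thm-A} gives the kernels of \(\LL_*\) and \(\LL^*\) as group
schemes, and it gives the degree of each map in the chain. Write \(h^{i,j}\)
for the Hodge numbers of \(X\).

\begin{IntroTheorem}\label{thm-B}
The Abel--Jacobi isogeny \(\LL_*\) has degree \(p^{\sum_a (\mu(a) - \nu(a))}\).
It is an isomorphism if and only if \(q \in \{p, p^2\}\) or \((m,q) = (1,8)\).
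Furthermore,
\[
\log_q \deg(\LL^* \circ \LL_*) = 2\sum_{i = 0}^{m} (m-i)\, h^{i,2m+1-i},
\qquad
\log_q \deg \iota_* = \log_q \deg \iota^* = \sum_{i = 0}^m i\, h^{i,2m+1-i},
\]
and \(\LL^*\) is an isomorphism if and only if \(m(q-1) \leq 2\).
\end{IntroTheorem}

See \parref{degrees} for the proof. As an example, for the fivefold with
\(q = 8\), the kernel of \(\LL_*\) is \(\boldsymbol{\alpha}_2^{147}\): see
\parref{examples}.

Two further features of complex cubic threefolds persist for all \(m\) and
\(q\), even when \(\LL_*\) has a kernel. The second is the analogue of the
embedding of the Fano surface in the intermediate Jacobian, for which see
\cite{CG, Bea82}.

\begin{IntroTheorem}\label{thm-C}
The universal regular homomorphism \(\CHalg \to \Ab(\kk)\) is bijective, and the
Abel--Jacobi morphism \(\FF \to \Ab\) is a closed immersion. In particular,
distinct \(m\)-planes in \(X\) are never rationally equivalent.
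\end{IntroTheorem}

This combines \parref{bijective}, \parref{universal}, and \parref{embedding}.

The main tool is a description of all lattices in \(H\) that are invariant
under the finite unitary group: see \parref{lattices}. It is used twice. First,
a vanishing statement for \(1\)-forms on \(\FF\) shows that the Dieudonn\'e
module of \(\Alb_\FF\) is generated by the unitary translates of the cohomology
of one curve, and this produces \(\mu\). Second, the unitary group supplies
enough correspondences to reduce the construction of families of cycles on
\(X\) to Tate's theorem for the Jacobian of the Hermitian curve, and this
produces \(\nu\).

\medskip
\noindent\textbf{Relations with other works. --- }
The geometry of \(\FF\) used here, including the curves that define \(J\), is
from \cite{Che23}, with one degree formula that is also due to Li \cite{Li23}.
For \(m = 1\), \cite{Che24} shows that the Picard scheme of \(\FF\) is smooth
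when \(q = p\), and it constructs maps from \(\FF\) to a Hermitian curve like
those in \parref{embedding}. Ciurca \cite{Ciu24} treats the intermediate
Jacobians of cubic threefolds, characteristic \(2\) included, through Prym
varieties. Existence of \(\Ab\) is obtained in \cite{Che23} from Fakhruddin's
work \cite{Fak02}; the construction below is direct, but \parref{bijective} is
an argument of the same motivic kind.

The inductive structure of Fermat varieties is due to Shioda and Katsura
\cite{SK79}. The method of following characters of a Hermitian curve along
Frobenius orbits in crystalline cohomology comes from Dummigan
\cite{Dum95, Dum99}; see also \cite{Ulm14}. The rank two computation in
\S\parref{section-curve} is a variant of known results on lattices in
representations of \(\mathrm{SL}_2(\FF_q)\) and \(\mathrm{GL}_2(\FF_q)\), such as
\cite{HJ90, EGS15}, and is proved here in the form needed and for all \(p\).
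Indexing by digit sums, as in \parref{digits}, is familiar from \cite{BS00}.
In even dimension, the lattice spanned by linear subspaces is studied in
\cite{DT99, Shi01}, and Harashita \cite{Har26} has recently bounded its
\(p\)-adic elementary divisors.

\medskip
\noindent\textbf{Outline. --- }
\S\parref{section-setup} fixes conventions and recalls the cohomology of Fermat
hypersurfaces. Invariant lattices are determined for the curve in
\S\parref{section-curve} and in every odd dimension in
\S\parref{section-lattices}. Families of cycles are constructed in
\S\parref{section-correspondences}. The Albanese variety is computed in
\S\parref{section-albanese}, and \S\parref{section-jacobian} identifies the
intermediate Jacobian and completes the proofs.

\section{Setup}\label{section-setup}
This Section collects the standard facts on which the computation rests:
Dieudonn\'e theory in \parref{dieudonne}, the character decomposition of a
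Fermat hypersurface in \parref{characters}--\parref{types}, and the inductive
structure in \parref{inductive}.

Throughout, \(d := q+1\). The Frobenius of \(W\) is \(\sigma\), its valuation is
\(v\) with \(v(p) = 1\), and \([\,\cdot\,]\) is the Teichm\"uller lift. The
notation \(x \doteq y\) means that \(x\) is a multiple of \(y\) by a unit of
\(W\), and \(t^+ := \max\{t,0\}\).

\para{Dieudonn\'e modules}\label{dieudonne}
For \(T\) smooth and projective over \(\kk\), let \(\HH^i(T)\) be its crystalline
cohomology over \(W\) modulo torsion, with its perfect Poincar\'e pairing
\((\,,)\). Algebraic cycles have classes in these lattices, so correspondences
act on them, compatibly with composition: see \cite{Gro85, GM87}. A
\emph{\(W\)-correspondence} is a \(W\)-linear combination of algebraic
correspondences.

If \(T\) is connected of dimension \(t\), put \(\HH_1(T) := \HH^{2t-1}(T)\), with
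operators \(\sF := p^{1-t}\Phi\) and \(\sV := p\sF^{-1}\). By
\cite[II.3.11.2]{Ill79} and duality, \(\HH_1(T)\) and \(\HH^1(T)\) are the
covariant Dieudonn\'e modules of \(\Alb_T\) and
\(\mathbf{Pic}^0_{T,\mathrm{red}}\). The homomorphism
\(\Alb_T \to \mathbf{Pic}^0_{T',\mathrm{red}}\) defined by a divisor on
\(T \times T'\) acts on them as the divisor does.

Write \(M(A)\) for the covariant Dieudonn\'e module of an abelian variety \(A\),
so that \(\operatorname{Lie} A = M(A)/\sV M(A)\). An element of
\(\operatorname{Hom}(A,B)[1/p]\) is determined by its action on Dieudonn\'e
modules, and it is a homomorphism exactly when it carries \(M(A)\) into
\(M(B)\). Isogenies \(A \to A'\) of \(p\)-power degree correspond to lattices
\(M(A') \supseteq M(A)\) stable under \(\sF\) and \(\sV\). The kernel has
Dieudonn\'e module \(M(A')/M(A)\), and its order is \(p\) raised to the length
of this module. When \(A\) is supersingular, such isogenies are purely
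inseparable, and so bijective on \(\kk\)-points.

\para{Characters}\label{characters}
For \(N \geq 2\), let \(X_N \subset \PP^{N-1}\) be the Fermat hypersurface of
degree \(d\). It is acted on by the finite unitary group \(\mathrm{U}_N\) of the
form \(\beta(x,y) := \sum x_i^q y_i\) on \(\FF_{q^2}^N\). Let \(H_N\) be the
primitive part of \(\HH^{N-2}(X_N)\), which is all of it if \(N\) is odd. Let
\(\fA_N\) be the set of \(N\)-tuples of nonzero residues modulo \(d\) with sum
zero. Under pushforward by the diagonal subgroup
\(\boldsymbol{\mu}_d^N \subset \mathrm{U}_N\), there is a decomposition
\[
H_N = \bigoplus\nolimits_{a \in \fA_N} W e_a
\]
in which \(e_a\) has character \(a\), and this subgroup acts trivially on the
rest of the cohomology. The pairing \((e_a,e_b)\) is a unit if \(b = -a\) and is
zero otherwise. Since \(p \nmid d\), the projections onto the lines \(We_a\) are
given by elements of \(W[\boldsymbol{\mu}_d^N]\).

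The \emph{type} of \(a\) is the sequence of integers
\[
S_j(a) := \sum\nolimits_i \langle p^j a_i/d \rangle \qquad (j \in \ZZ).
\]
Since \(q \equiv -1\) modulo \(d\), it satisfies
\(S_{j+f}(a) = S_j(-a) = N - S_j(a)\). The Hodge level of \(e_a\) is
\(S_0(a) - 1\), so Mazur's theorem \cite[8.26]{BO78} gives
\[
\Phi e_a \doteq p^{S_0(a) - 1} e_{pa}.
\]
See \cite[\S3]{Ogu78} for these facts. For \(a, b \in \fA_N\), define
\[
\partial(a,b) := \sum\nolimits_{j = 0}^{f-1} \big(S_j(a) - S_j(b)\big)^+.
\]
This satisfies the triangle inequality.

When \(N = 2m+3\) with \(m \geq 0\), put \(u_j(a) := m + 1 - S_j(a)\),
\(\sF := p^{-m}\Phi\), and \(\sV := p\sF^{-1}\), as in the Introduction. Then
\(u_{j+f}(a) = -1-u_j(a)\), and for \(k \geq 0\),
\begin{equation}\label{eq-FV}
\sF^k e_a \doteq p^{-u_0(a) - \cdots - u_{k-1}(a)} e_{p^k a},
\qquad
\sV^k e_a \doteq p^{-u_{f-1}(a) - \cdots - u_{f-k}(a)} e_{p^{-k} a}.
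\end{equation}
With these normalizations, maps between the modules \(\HH_1(T)\) and \(H_N\),
for \(N\) odd, that are induced by algebraic correspondences commute with
\(\sF\) and \(\sV\).

\para{Digits}\label{digits}
A nonzero residue \(c\) modulo \(d\) has \emph{digits}
\(\alpha_j := p\langle p^j c/d \rangle - \langle p^{j+1}c/d \rangle\). These lie
in \(\{0,\ldots,p-1\}\), satisfy \(\alpha_{j+f} = p-1-\alpha_j\), and determine
\(c\). By counting, \(c \mapsto (\alpha_0,\ldots,\alpha_{f-1})\) is a bijection
onto \(\{0,\ldots,p-1\}^f\). So an \(N\)-tuple of nonzero residues amounts to an
\(N \times f\) matrix of digits, whose column sums are
\[
\Sigma_j := pS_j - S_{j+1}.
\]
Extended by \(\Sigma_{j+f} = N(p-1) - \Sigma_j\), these recover
\(S_j = \sum_{i \geq 0} \Sigma_{j+i}\,p^{-i-1}\). The tuple lies in \(\fA_N\)
exactly when \(S_0\) is an integer.

\begin{Lemma}\label{types}
A sequence of integers with \(S_{j+f} = N - S_j\) is the type of an element of
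\(\fA_N\) if and only if \(S_{j+1} \leq pS_j\) for all \(j\). In particular, for
\(a \in \fA_3\), the list \((u_0(a),\ldots,u_{f-1}(a))\) takes every value in
\(\{0,-1\}^f\).
\end{Lemma}

\begin{proof}
The inequalities for \(j\) and \(j+f\) together say that
\(0 \leq \Sigma_j \leq N(p-1)\). This is the condition for \(\Sigma_j\) to be a
sum of \(N\) digits. It holds when \(N = 3\) and all \(S_j\) lie in \(\{1,2\}\).
\end{proof}

The following is an integral form of the inductive structure of \cite{SK79}.
Write \(N = r+s\) with \(r, s \geq 2\), and view \(X_r\) and \(X_s\) in
complementary coordinate subspaces of \(\PP^{N-1}\). Let \(\jmath\) be the
\emph{join} correspondence from \(X_r \times X_s\) to \(X_N\), which sends a pair
of points to the line through them.

\begin{Proposition}\label{inductive}
There is a \(\mathrm{U}_r \times \mathrm{U}_s\)-equivariant injection
\(H_N \to (H_{r+1} \otimes H_{s+1}) \oplus (H_r \otimes H_s)\) under which, up to
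units and with \(c := \sum_i a'_i\),
\[
e_{(a',a'')} \mapsto
\begin{cases}
e_{(a',-c)} \otimes e_{(a'',c)} & \text{if } c \neq 0, \\
e_{a'} \otimes e_{a''} & \text{if } c = 0.
\end{cases}
\]
On \(H_r \otimes H_s\), the join satisfies
\(\jmath_*(e_{a'} \otimes e_{a''}) \doteq e_{(a',a'')}\) and
\(\jmath^*\jmath_* = \pm d\).
\end{Proposition}

\begin{proof}
Choose \(\varepsilon\) with \(\varepsilon^d = -1\). The formula
\(((x:z),(y:z')) \mapsto (\varepsilon z'x : zy)\) defines an equivariant rational
map \(X_{r+1} \times X_{s+1} \dashrightarrow X_N\) of degree \(d\). Its base
scheme is \(\{z = z' = 0\} = X_r \times X_s\), and blowing this up gives a
morphism \(\pi \colon B \to X_N\). Since \(\pi_*\pi^* = d\) is a unit, \(\pi^*\)
is a split injection into
\[
\HH^{N-2}(B) = \HH^{N-2}(X_{r+1} \times X_{s+1}) \oplus \HH^{N-4}(X_r \times X_s).
\]
By \parref{characters} and the K\"unneth formula, each \((a',a'') \in \fA_N\)
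occurs on the right with multiplicity one, in the place stated. So \(\pi^*\)
maps \(We_{(a',a'')}\) isomorphically onto that line, and \(\pi^*\pi_* = d\)
there. The exceptional divisor is the family of joining lines, so \(\jmath_*\)
is the restriction of \(\pi_*\) to the second summand. That summand is embedded
isometrically up to sign, which gives the last formula.
\end{proof}

\section{The Hermitian curve}\label{section-curve}
This Section determines the action on \(H_3\) of the subgroup \(\mathrm{U}_2\) that
moves the first two coordinates. The computation is made in a second
eigenbasis, where matrix coefficients are governed by Gauss sums, and it is
carried back to the \(e_a\) in \parref{transfer}. Let \(\Lambda\) be the image of
\(W[\mathrm{U}_2]\) in \(\operatorname{End}(H_3)\).

\begin{Theorem}\label{curve}
For \(a \in \fA_3\), one has \(\Lambda e_a = \bigoplus_b p^{\partial(a,b)} We_b\),
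where \(b\) ranges over the elements of \(\fA_3\) with \(b_3 = a_3\).
\end{Theorem}

\para{A second basis}\label{second-basis}
Change the first two coordinates and rescale the third so that \(X_3\) has
affine equation \(z^{q+1} = y^q + y\). Fix \(\xi \neq 0\) with \(\xi^q + \xi = 0\).
Then \(\mathrm{U}_2\) is generated by the maps sending \((y,z)\) to
\[
(\lambda^{q+1}y, \lambda z) \;\;\text{for } \lambda \in \FF_{q^2}^\times,
\qquad
(y + s\xi, z) \;\;\text{for } s \in \FF_q,
\qquad
(1/y, z/y).
\]
Write \(\tau_\lambda\), \(T_s\), and \(w\) for their pullbacks on \(H_3\). The
centre of \(\mathrm{U}_2\) acts through the \(\tau_\lambda\) with
\(\lambda^{q+1} = 1\), and \(\tau_\lambda w = w\tau_{\lambda^{-q}}\).

The forms \(y^i z^{c-1}\,dz\) with \(i \geq 0\), \(c \geq 1\), and
\(i + c \leq q-1\) are a basis of the regular differentials. The map
\(\tau_\lambda\) scales such a form by \(\lambda^k\), where \(k = (i+c) + qi\). So
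the exponents that occur are the numbers \(k_0 + qk_1\) with
\(0 \leq k_1 < k_0 \leq q-1\), and their negatives modulo \(q^2-1\) are those with
\(k_0 < k_1\). By duality, \(H_3\) has a basis \(\epsilon_k\) indexed by the
\(k \in \ZZ/(q^2-1)\) not divisible by \(q+1\), with
\(\tau_\lambda \epsilon_k = [\lambda]^k \epsilon_k\) and
\(w\epsilon_k \doteq \epsilon_{-qk}\). The projections onto the lines
\(W\epsilon_k\) lie in \(\Lambda\). Call a residue class of indices modulo \(q+1\)
a \emph{block}. The blocks span the eigenspaces of the centre.

Put \(x_j(k) := \langle p^j k/(q^2-1) \rangle\). Let \(h_j(k) := 1\) if
\(x_j(k) < x_{j+f}(k)\), and \(h_j(k) := 0\) otherwise. Then \(h_0(k) = 1\) exactly
when \(\epsilon_k\) reduces to a regular differential, so
\(\Phi\epsilon_k \doteq p^{h_0(k)}\epsilon_{pk}\). By definition,
\begin{equation}\label{eq-theta}
x_{j+f}(k) - x_j(k) = \theta_j - 1 + h_j(k),
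\qquad \theta_j := \langle p^j k/(q+1) \rangle,
\end{equation}
and \(\theta_j\) depends only on the block of \(k\). Thus \(h_j(k) = 1\) exactly
when \(x_j(k) < 1 - \theta_j\). So for \(k\) and \(l\) in one block,
\begin{equation}\label{eq-monotone}
h_j(k) > h_j(l) \;\Longrightarrow\; x_j(k) < x_j(l).
\end{equation}
Since \(x_j(-qk) = 1 - x_{j+f}(k)\), the map \(k \mapsto -qk\) preserves the block
and every \(h_j\).

For \(n \in \ZZ/(q-1)\), set \(Y_n := \sum_{s \in \FF_q^\times} [s]^{-n} T_s\).
Then \(\tau_\lambda Y_n = [\lambda]^{-(q+1)n} Y_n \tau_\lambda\), so \(Y_n\) maps
\(\epsilon_k\) into \(W\epsilon_{k - (q+1)n}\). The quotient of the curve by the
translations is rational, so the \(T_s\) have no common fixed vector, and
\(Y_0 = -1\). Each \(T_s\) with \(s \neq 0\) is a \(W\)-linear combination of the
\(Y_n\).

\begin{Lemma}\label{gauss}
Let \(k \neq l\) lie in one block, and let \(n := (k-l)/(q+1)\). Then
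\(Y_n\epsilon_k \doteq p^{\omega(k,l)}\epsilon_l\), where
\[
\omega(k,l) := \#\{0 \leq j < f : x_j(k) < x_j(l)\}.
\]
\end{Lemma}

\begin{proof}
Let \(E(k,l)\) be the valuation of the coefficient of \(\epsilon_l\) in
\(Y_n\epsilon_k\), minus \(\omega(k,l)\). The task is to show that \(E\) vanishes.

First, \(E\) is a difference of two values of one function. Adjoin the \(p\)-th
roots of unity to \(W[1/p]\). The span of a block has dimension \(q-1\), and the
\(\tau_\lambda\) permute the \(q-1\) nontrivial characters of the translation
group transitively. So each such character \(\psi\) has a single eigenline in
this span. Let \(\sum c_k\epsilon_k\) generate one of these lines. Its images
under the \(\tau_\lambda\) span the block, so no \(c_k\) is zero. The operator
\(Y_n\) multiplies this vector by the Gauss sum \(\sum_s [s]^{-n}\psi(s)\), whose
valuation is \(\sum_{j=0}^{f-1} \langle p^j n/(q-1) \rangle\) by Stickelberger's
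theorem \cite[\S6.2]{Was97}. On the other hand,
\begin{equation}\label{eq-omega}
\omega(k,l) = \sum\nolimits_{j = 0}^{f-1}
\big(\langle p^j n/(q-1) \rangle + x_j(l) - x_j(k)\big),
\end{equation}
since the \(j\)-th term is \(1\) if \(x_j(k) < x_j(l)\) and \(0\) otherwise. Hence
\(E(k,l) = \rho(l) - \rho(k)\), where
\(\rho(k) := v(c_k) - \sum_{j=0}^{f-1} x_j(k)\).

Second, \(E\) has two symmetries. The adjoint of \(Y_n\) is \(\pm Y_n\), and
\(\omega(k,l) = \omega(-l,-k)\), so \(E(k,l) = E(-l,-k)\). The relation
\(\Phi Y_n = Y_{pn}\Phi\) shows that replacing \((k,l)\) by \((pk,pl)\) raises the
valuation of the coefficient by \(h_0(l) - h_0(k)\). By \eqref{eq-omega} and
\eqref{eq-theta}, it raises \(\omega\) by the same amount. So
\(E(pk,pl) = E(k,l)\).

Third, \(E\) can be evaluated on regular differentials. Let \(k = (i+c) + qi\)
correspond to \(y^i z^{c-1}\,dz\) with \(i \geq 1\). Then \(Y_i\) sends this form to
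\(-\xi^i z^{c-1}\,dz\), so the coefficient from \(k\) to \(c\) is a unit.
Multiplication by \(p^j\) rotates the \(2f\) base \(p\) digits of \(k\), and for
\(0 \leq j < f\) no digit of \(i+c\) wraps around. Therefore
\[
(q^2-1)\,x_j(k) \geq p^j(i+c) > p^j c = (q^2-1)\,x_j(c),
\]
and \(\omega(k,c) = 0\). Thus \(\rho\) is constant on the indices in a block with
\(h_0 = 1\). By the first symmetry, it is also constant on those with \(h_0 = 0\).
In particular, \(\rho(-qk) = \rho(k)\) for every \(k\). The two symmetries now give
\[
E(k,l) = E(-ql,-qk) = \rho(k) - \rho(l) = -E(k,l). \qedhere
\]
\end{proof}

\begin{Lemma}\label{split-order}
Put \(\partial(k,l) := \#\{0 \leq j < f : h_j(k) > h_j(l)\}\). Then
\(\Lambda\epsilon_k = \bigoplus_l p^{\partial(k,l)} W\epsilon_l\), where \(l\) ranges
over the block of \(k\).
\end{Lemma}

\begin{proof}
The endomorphisms that send each \(\epsilon_k\) into the stated sum form a ring.
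This ring contains \(w\) and the \(\tau_\lambda\), and it contains the \(Y_n\) by
\parref{gauss} and \eqref{eq-monotone}. So it contains \(\Lambda\).

For the converse, consider the digits \(\alpha_j(k) := px_j(k) - x_{j+1}(k)\) and
the differences \(\delta_j(k) := \alpha_{j+f}(k) - \alpha_j(k)\). By
\eqref{eq-theta},
\begin{equation}\label{eq-delta}
\delta_j(k) = p\big(\theta_j - 1 + h_j(k)\big) - \big(\theta_{j+1} - 1 + h_{j+1}(k)\big).
\end{equation}
Conversely, the \(\delta_j(k)\) determine the numbers \(x_{j+f}(k) - x_j(k)\), and so
they determine the block of \(k\) and all \(h_j(k)\). Among the indices having the
same differences as \(k\), there is one whose digits are all largest and one
whose digits are all smallest:
\[
\alpha_j(k^{\max}) = p - 1 - \delta_j(k)^+,
\qquad
\alpha_j(k^{\min}) = (-\delta_j(k))^+.
\]
They satisfy \(k^{\max} = -qk^{\min}\) and
\(x_j(k^{\min}) \leq x_j(k) \leq x_j(k^{\max})\) for all \(j\). By \parref{gauss} and
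the action of \(w\), elements of \(\Lambda\) carry \(\epsilon_k\) to
\(\epsilon_{k^{\min}}\), this to \(\epsilon_{k^{\max}}\), and this back to
\(\epsilon_k\). The same holds for \(l\). So it suffices to show that
\(\omega(k^{\max},l^{\min}) \leq \partial(k,l)\), and this follows from the claim
\[
h_j(k) \leq h_j(l) \;\Longrightarrow\; x_j(k^{\max}) \geq x_j(l^{\min}).
\]

If \(h_j(k) < h_j(l)\), the claim is \eqref{eq-monotone}. Suppose that
\(h_j(k) = h_j(l)\). Then \eqref{eq-delta} gives
\(\delta_j(k) - \delta_j(l) = h_{j+1}(l) - h_{j+1}(k) \in \{0,\pm 1\}\). So at most
one of the last two terms in
\[
\alpha_j(k^{\max}) - \alpha_j(l^{\min}) = p - 1 - \delta_j(k)^+ - (-\delta_j(l))^+
\]
is nonzero, and the difference is nonnegative. It is positive if
\(h_{j+1}(k) > h_{j+1}(l)\), because then \(\delta_j(k) < \delta_j(l)\) and both
terms are at most \(p-2\). A positive difference proves the claim at \(j\). If the
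difference is zero, then the hypothesis holds at \(j+1\), and the claim at
\(j+1\) implies the claim at \(j\). Should this process never stop, all digits
agree and \(k^{\max} = l^{\min}\).
\end{proof}

\para{Proof of \parref{curve}}\label{transfer}
The projections onto the \(We_a\) and the projections onto the \(W\epsilon_k\) are
two complete systems of primitive orthogonal idempotents in \(\Lambda\). As
\(\Lambda\) is a finite algebra over the complete local ring \(W\), the
Krull--Schmidt theorem makes them conjugate. So there is
\(\gamma \in \Lambda^\times\) and a bijection \(a \mapsto k(a)\) with
\(e_a \doteq \gamma\epsilon_{k(a)}\).

The element \(\gamma\) preserves the eigenspaces of the centre, so blocks
correspond to values of \(a_3\). It also preserves each lattice \(\Phi^{-j}H_3\),
since \(\mathrm{U}_2\) does. The largest \(n\) with \(e_a \in p^n\Phi^{-j}H_3\) is
\(\sum_{i=0}^{j-1} (S_i(a) - 1)\), and for \(\epsilon_k\) it is
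\(\sum_{i=0}^{j-1} h_i(k)\). Therefore \(h_j(k(a)) = S_j(a) - 1\) for all \(j\), and
\(\partial(k(a),k(b)) = \partial(a,b)\). Now apply \(\gamma\) to
\parref{split-order}. \qed

\section{Invariant lattices}\label{section-lattices}
Let \(N \geq 3\) be odd. This Section extends \parref{curve} to the whole unitary
group by changing two coordinates at a time. Every invariant lattice in
\(H_N[1/p]\) is a sum of its intersections with the eigenlines, so the following
describes all of them.

\begin{Theorem}\label{lattices}
For every \(a \in \fA_N\), one has
\(W[\mathrm{U}_N]\,e_a = \bigoplus_{b \in \fA_N} p^{\partial(a,b)} We_b\).
\end{Theorem}

The proof follows three lemmas.

\begin{Lemma}\label{pairs}
Let \(\mathrm{U}_2 \subset \mathrm{U}_N\) act on two of the coordinates. Then
\(W[\mathrm{U}_2]\,e_a = \bigoplus_b p^{\partial(a,b)} We_b\), where \(b\) ranges over
the elements of \(\fA_N\) that agree with \(a\) in the other positions.
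\end{Lemma}

\begin{proof}
Take the positions to be the first two, and put \(c := a_1 + a_2\). For \(N = 3\)
this is \parref{curve}, so let \(N \geq 5\) and apply \parref{inductive} with
\(r = 2\). If \(c \neq 0\), the statement reduces to \parref{curve} for
\((a_1,a_2,-c)\), since \(\partial(a,b)\) involves only the entries in which \(a\)
and \(b\) differ.

If \(c = 0\), then \(\partial(a,b) = 0\), and the claim is that \(W[\mathrm{U}_2]\)
surjects onto \(\operatorname{End}(H_2)\). The group \(\mathrm{U}_2\) acts doubly
transitively on the \(q+1\) points of \(X_2\), so \(H_2[1/p]\) is absolutely
irreducible of dimension \(q\). Every endomorphism \(\gamma\) of \(H_2\) then
equals
\(\frac{q}{\#\mathrm{U}_2}\sum_g \operatorname{tr}(\gamma g^{-1})\,g\), and
\(\#\mathrm{U}_2/q = (q+1)(q^2-1)\) is a unit.
\end{proof}

\begin{Lemma}\label{generation}
If \(q > 2\), then \(\mathrm{U}_n\) is generated by its coordinate subgroups
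\(\mathrm{U}_2\) for every \(n \geq 2\).
\end{Lemma}

\begin{proof}
By induction, it suffices to move any vector \(x \in \FF_{q^2}^n\) of norm \(1\) to
a coordinate axis. If two nonzero coordinates satisfy \(x_i^d + x_j^d \neq 0\),
then Witt's theorem gives an element of \(\mathrm{U}_2\) that makes one of them
zero. Suppose that there is no such pair, and that \(x\) is not on an axis. Since
\(x\) has norm \(1\), it has at least three nonzero coordinates, say
\(x_1,x_2,x_3\). By Witt's theorem again, the isotropic vector \((x_1,x_2)\) can be
moved to \((\lambda x_1,\lambda x_2)\), where \(\lambda^d \neq 0,1\). After this,
the first and third coordinates form such a pair.
\end{proof}

Call two types \emph{adjacent} if one is obtained from the other by
\emph{raising at \(j\)}: that is, by adding \(1\) to the terms with index
congruent to \(j\) modulo \(2f\), and subtracting \(1\) from those with index
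congruent to \(j+f\).

\begin{Lemma}\label{geodesic}
Any two types of elements of \(\fA_N\) are joined by a chain of adjacent types of
elements of \(\fA_N\) along which each \(S_j\) is monotone.
\end{Lemma}

\begin{proof}
For \(f = 1\), a type is determined by \(S_0\), which ranges over an interval by
\parref{types}. Let \(f \geq 2\), let \(S \neq S'\) be types, and put
\(\Delta := S' - S\). It suffices to find \(j\) with \(\Delta_j > 0\) at which \(S\)
can be raised. By \parref{types}, this is possible when \(\Sigma_{j-1} \geq 1\) and
\(\Sigma_j + p \leq N(p-1)\).

Since \(\Delta_{j+f} = -\Delta_j\), there is a finite maximal interval
\([j_1,j_2]\) on which \(\Delta\) is positive. The formula
\(\Sigma'_j - \Sigma_j = p\Delta_j - \Delta_{j+1}\) gives
\[
\Sigma_{j_1 - 1} > \Sigma'_{j_1-1} \geq 0,
\qquad
\Sigma_{j_2} + p \leq \Sigma'_{j_2} \leq N(p-1).
\]
Take the first \(j\) in the interval with \(\Sigma_j + p \leq N(p-1)\). Either
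\(j = j_1\), or \(\Sigma_{j-1} > N(p-1) - p \geq 0\). In both cases
\(\Sigma_{j-1} \geq 1\).
\end{proof}

\para{Proof of \parref{lattices}}
For the inclusion \(\subseteq\), note that the endomorphisms sending each \(e_a\)
into the stated sum form a ring. If \(q > 2\), this ring contains \(\mathrm{U}_N\)
by \parref{pairs} and \parref{generation}. If \(q = 2\), let
\(g \in \mathrm{U}_N\). Then \(\Phi(ge_a) = g\Phi(e_a)\) is divisible by
\(p^{S_0(a) - 1}\). So the coefficient of \(e_b\) in \(ge_a\) has valuation at least
\((S_0(a) - S_0(b))^+ = \partial(a,b)\).

It remains to show that \(p^{\partial(a,b)}e_b \in W[\mathrm{U}_N]\,e_a\). Suppose
first that \(a\) and \(b\) have the same type, so that their digit matrices have
the same column sums. One passes from the first matrix to the second by
repeatedly moving a unit from one entry of a column to another. Each move
changes two rows and keeps the type, so \parref{pairs} applies with
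\(\partial = 0\).

Now \(\partial\) is additive along the chains of \parref{geodesic}. So it suffices
to treat, for each ordered pair of adjacent types, one pair \((a,b)\) having
these types. The column sums of adjacent types differ by at most \(p\) if
\(f \geq 2\), and by \(p+1\) if \(f = 1\). This is at most \(2(p-1)\) unless \(q = 2\).
Given integers \(0 \leq \Sigma \leq \Sigma' \leq N(p-1)\) with
\(\Sigma' - \Sigma \leq 2(p-1)\), there are columns of digits with these sums that
agree outside the first two rows: give the other rows the total
\(\min\{\Sigma, (N-2)(p-1)\}\). So for \(q > 2\), one may choose \(a\) and \(b\) to
agree outside two positions, and \parref{pairs} concludes.

For \(q = 2\), adjacent types are represented by \((1,1,1,a'')\) and
\((2,2,2,a'')\). By \parref{inductive} with \(r = 3\), it suffices to treat
\(N = 3\). Let \(\zeta^2 + \zeta = 1\). The map \((y,z) \mapsto (y+z+\zeta, z+1)\) on
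\(z^3 = y^2 + y\) comes from \(\mathrm{U}_3\), and its square is the inversion of
this elliptic curve. So it acts on \(H_3\) by a matrix \(g\) with \(g^2 = -1\). If
\(g\) were diagonal modulo \(2\), then \(g \equiv 1\) modulo \(2\), and so
\(g^2 \equiv 1\) modulo \(4\), which is false. Since \(g\) commutes with \(\Phi\), its
coefficient from \(e_{(2,2,2)}\) to \(e_{(1,1,1)}\) has valuation one more than its
coefficient in the other direction. These valuations are therefore \(1\) and
\(0\), as required. \qed

\section{Correspondences}\label{section-correspondences}
This Section constructs enough families of cycles on \(X\) to fill out the
largest Dieudonn\'e submodule of \(H\): see \parref{maximal}. All characters
here have odd length. Given \(b \in \fA_{N'}\) and \(a \in \fA_N\), write
\(b \to a\) if some \(W\)-correspondence from \(X_{N'}\) to \(X_N\) sends \(e_b\) to
\(e_a\). This relation is transitive. For \(k \geq 0\), put
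\[
D_{b,a}(k) := \sum\nolimits_{j = 0}^{k-1} \big(u_j(b) - u_j(a)\big).
\]
The summands change sign under \(j \mapsto j+f\). So \(D := D_{b,a}\) satisfies
\(D(k+f) = D(f) - D(k)\), and it has period \(2f\).

\begin{Theorem}\label{correspondences}
Let \(n := -\min_k D_{b,a}(k)\). Then some \(W\)-correspondence from \(X_{N'}\) to
\(X_N\) sends \(e_b\) to \(p^n e_a\).
\end{Theorem}

The proof cuts \(D\) into layers, each of which can be realized on the curve.

\begin{Lemma}\label{tate}
If \(a, b \in \fA_3\) and \(D_{b,a} \geq 0\), then \(b \to a\).
\end{Lemma}

\begin{proof}
Work over \(\FF_{q^2}\), and choose the basis of \(H_3\) over
\(W_0 := W(\FF_{q^2})\). The curve \(X_3\) has \(q^3+1\) rational points and so
attains the Weil bound. Thus the diagonal operator \(\sF^{2f}\) is the scalar
\(-q\). Let \(E\) be the linear map that sends \(e_b\) to \(e_a\) and kills the other
basis vectors. By \eqref{eq-FV}, \(\sF^k E\sF^{-k}\) sends \(e_{p^k b}\) to a unit
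multiple of \(p^{D(k)}e_{p^k a}\), so it preserves the lattice. For
\(\lambda \in W_0\), the endomorphism
\[
E_\lambda := \sum\nolimits_{k = 0}^{2f-1} \sigma^k(\lambda)\,\sF^k E\sF^{-k}
\]
therefore preserves the lattice and commutes with \(\sF\). Tate's theorem at \(p\)
\cite{WM71} says that, for an abelian variety \(A\) over a finite field,
\(\operatorname{End}(A) \otimes \ZZ_p\) is the endomorphism ring of its Dieudonn\'e
module. Applied to the Jacobian, it shows that \(E_\lambda\) is a
\(\ZZ_p\)-linear combination of divisors on \(X_3 \times X_3\). As \(\lambda\) runs
over a \(\ZZ_p\)-basis of \(W_0\), the matrix \((\sigma^k(\lambda))\) is invertible
over \(W_0\). So \(E\) is a \(W_0\)-linear combination of the \(E_\lambda\).
\end{proof}

\begin{Lemma}\label{moves}
The following hold:
\begin{enumerate}
\item if \(u_j(b) = u_j(a)\) for all \(j\), then \(b \to a\); and
\item if \(b \to b'\) in \(\fA_3\), and \(a'' \in \fA_s\) with \(s\) even, then
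\((b,a'') \to (b',a'')\).
\end{enumerate}
\end{Lemma}

\begin{proof}
By \parref{inductive}, the correspondences \(\jmath_*\) and \(\jmath^*\) pass between
\(e_{a'} \otimes e_{a''}\) and \(e_{(a',a'')}\), up to units. This gives (ii). Every
class on the finite scheme \(X_2\) is a \(W\)-linear combination of points, so it
also gives \(a \to (1,-1,a) \to a\). Prefixing \((1,-1)\) does not change the
\(u_j\). In (i), one may therefore assume that \(a\) and \(b\) have the same length.
Then \(\partial(b,a) = 0\), and \parref{lattices} gives
\(e_a \in W[\mathrm{U}_N]\,e_b\).
\end{proof}

\para{Proof of \parref{correspondences}}
Suppose first that \(D \geq 0\). Then \(0 \leq D(k) \leq t := D(f)\) for all \(k\).
For \(1 \leq i \leq t\), define a function \(D_i\) on \(\{0,\ldots,f\}\) by
\(D_i(k) := 1\) if \(D(k) \geq i\), and \(D_i(k) := 0\) otherwise. Then
\(D = \sum_i D_i\) on this range, \(D_i(0) = 0\), and \(D_i(f) = 1\). By
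\parref{types}, there are \(b_i, b'_i \in \fA_3\) with
\[
u_j(b_i) - u_j(b'_i) = D_i(j+1) - D_i(j) \qquad\text{for } 0 \leq j < f.
\]
For \(0 \leq k \leq f\), the function \(D_{b_i,b'_i}\) takes the value \(D_i(k)\) at
\(k\) and the value \(1 - D_i(k)\) at \(k+f\). So \(b_i \to b'_i\) by \parref{tate}.

Appending \((-b_i,b_i)\) to a character leaves each \(u_j\) unchanged, whereas
appending \((-b_i,b'_i)\) lowers \(u_j\) by \(u_j(b_i) - u_j(b'_i)\). So
\parref{moves}, together with permutations of the coordinates, gives
\[
b \to (b,-b_1,b_1,\ldots,-b_t,b_t) \to (b,-b_1,b'_1,\ldots,-b_t,b'_t) \to a.
\]
The outer arrows come from part (i), and the middle one from \(t\) applications of
part (ii).

In general, choose \(k\) at which \(D\) is least. The function attached to
\((p^k b, p^k a)\) is \(l \mapsto D(k+l) - D(k) \geq 0\). So some
\(\Gamma = \sum w_i\Gamma_i\), with \(w_i \in W\) and \(\Gamma_i\) algebraic, sends
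\(e_{p^k b}\) to \(e_{p^k a}\). Then
\(\sF^{-k}\Gamma\sF^k = \sum \sigma^{-k}(w_i)\Gamma_i\) is also a
\(W\)-correspondence. By \eqref{eq-FV}, it sends \(e_b\) to a unit multiple of
\(p^{-D(k)}e_a\). \qed

\medskip
From now on, \(N = 2m+3\) with \(m \geq 1\), \(X = X_N\), and \(H = H_N\). Let
\(M_{\max} \subseteq H\) be the largest submodule stable under \(\sF\) and \(\sV\).

\begin{Corollary}\label{maximal}
One has \(M_{\max} = \bigoplus_a p^{\nu(a)}We_a = \sum_\Gamma \Gamma_* H_3\), where
\(\Gamma\) ranges over \(\mathrm{CH}^{m+1}(X_3 \times X)\).
\end{Corollary}

\begin{proof}
Each \(\Gamma_*H_3\) is stable under \(\sF\) and \(\sV\), so it lies in \(M_{\max}\).
Applying \eqref{eq-FV} for \(k \leq f\) shows that
\(M_{\max} \subseteq \bigoplus_a p^{\nu(a)}We_a\). Finally, by \parref{types}, there
is \(b \in \fA_3\) with \(u_j(b) = 0\) for \(0 \leq j < f\). For \(0 \leq k \leq f\),
\[
-D_{b,a}(k) = \sum\nolimits_{0 \leq j < k} u_j(a),
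\qquad
-D_{b,a}(k+f) = \sum\nolimits_{k \leq j < f} u_j(a).
\]
So \parref{correspondences} places \(p^{\nu(a)}e_a\) in \(\sum_\Gamma \Gamma_*H_3\).
\end{proof}

\section{Albanese variety}\label{section-albanese}
This Section computes the Dieudonn\'e module of \(\Alb_\FF\). The Hermitian curves
in \(\FF\) detect all \(1\)-forms by \parref{one-forms}, and their images in \(H\)
are found in \parref{cones}. The result in \parref{albanese} then follows from
\parref{lattices}.

\para{Special subvarieties}\label{special}
Identify a plane with its underlying subspace of \(\kk^N\), and call it
\emph{Hermitian} if it is defined over \(\FF_{q^2}\). For a subspace \(P\), let
\(P^\perp\) be the set of \(y\) with \(\beta(x,y) = 0\) for all \(x \in P\). Let
\(\mathcal{S}\) be the tautological subbundle on \(\FF\). The following facts are
taken from \cite{Che23}.
\begin{enumerate}
\item The scheme \(\FF\) is smooth and irreducible of dimension \(m+1\), with tangent
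bundle \(\mathcal{H}om(\mathcal{S},\mathcal{S}^\perp/\mathcal{S})\): see
\cite[2.2, 2.7, 2.9]{Che23}.
\item The \(m\)-planes containing a Hermitian plane \(R \subset X\) form the
corresponding Fano scheme of the smooth \(q\)-bic in \(\PP(R^\perp/R)\), compatibly
with Pl\"ucker polarizations: see \cite[3.1, 3.3]{Che23}.
\item The Pl\"ucker degree of \(\FF\) is \(\prod_{i=0}^m (q^{2i+2}-1)/(q-1)\): see
\cite[6.6]{Che23} or \cite[Theorem 1.1]{Li23}.
\item The first Betti number of \(\FF\) is \(q(q^{2m+2}-1)/(q+1)\), which is the rank
of \(H\): see \cite[5.13]{Che23}.
\end{enumerate}
By (ii), a Hermitian point \(x \in X\) gives a prime divisor \(D_x \subset \FF\), and
a Hermitian \((m-1)\)-plane \(R \subset X\) gives a curve \(C_R \subset \FF\)
isomorphic to \(X_3\). Let \(\LL_R\) be the restriction of \(\LL\) to \(C_R\).

Fix a Hermitian \(m\)-plane \(P_0 \subset X\). Let \(J\) be the product of the
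Jacobians of the \(C_R\) with \(R \subset P_0\), and let \(\iota_*\) and \(\iota^*\) be
the maps induced by the inclusions \(C_R \subset \FF\). There are
\((q^{2m+2}-1)/(q^2-1)\) such curves, each of genus \(q(q-1)/2\). So by (iv), \(J\)
has the same dimension as \(\Alb_\FF\).

\begin{Lemma}\label{one-forms}
A global \(1\)-form on \(\FF\) that pulls back to zero on every \(C_R\) is zero.
\end{Lemma}

\begin{proof}
At a Hermitian \(m\)-plane \(P\), the tangent line to \(C_R\) for \(R \subset P\) is
\(\operatorname{Hom}(P/R,P^\perp/P)\). These lines span the tangent space of \(\FF\),
so the form vanishes at every Hermitian point of \(\FF\). The quotient of the
trivial bundle by \(\mathcal{S}^\perp\) is dual to the \(q\)-power Frobenius pullback
of \(\mathcal{S}\). Taking determinants gives
\(\mathcal{S}^\perp/\mathcal{S} \cong \mathcal{O}(1-q)\), and hence
\[
\Omega^1_\FF \cong \mathcal{S} \otimes \mathcal{O}(q-1) \subset \mathcal{O}(q-1)^{\oplus N}.
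\]
It thus suffices to show that a section of \(\mathcal{O}(q-1)\) vanishing at all
Hermitian points of \(\FF\) is zero.

Induct on \(m \geq 0\), where \(D_x\) is the point \(x\) when \(m = 0\). The section
vanishes on every \(D_x\), and the number of these divisors is
\((q^{2m+2}-1)(q^{2m+3}+1)/(q^2-1)\). If the section were nonzero, then comparing
degrees by \parref{special}(iii) would give
\[
(q-1) \cdot \frac{q^{2m+2}-1}{q-1} \geq \frac{(q^{2m+2}-1)(q^{2m+3}+1)}{q^2-1}.
\]
This says that \(q^2 - 1 \geq q^{2m+3}+1\), which is false.
\end{proof}

\begin{Proposition}\label{cones}
The maps \(\LL_{R,*} \colon \HH^1(C_R) \to H\) have the following properties:
\begin{enumerate}
\item the sum of their images, over all \(R\), is
\(\bigoplus_a p^{\mu(a)}We_a\);
\item \(\LL_R^*\LL_{R,*} = \pm q^m\), with a sign independent of \(R\); and
\item \(\LL_{R'}^*\LL_{R,*} = 0\) for distinct \(R, R' \subset P_0\).
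\end{enumerate}
\end{Proposition}

\begin{proof}
By Witt's theorem, \(\mathrm{U}_N\) permutes the \(R\) transitively. Take \(R\) to be
spanned by points \(x_1,\ldots,x_m\), where \(x_i\) lies in the copy of \(X_2\) on the
coordinates \(2i-1\) and \(2i\). Then \(C_R\) is the copy of \(X_3\) on the last three
coordinates, and \(\LL_R\) is obtained by joining with the \(x_i\) one after
another.

The class of a point generates \(\HH^0(X_2)\) as a regular representation of
\(\boldsymbol{\mu}_d\). So it is the sum of \([X_2]/d\) and a unit multiple of each
\(e_{(c,-c)}\), and its primitive part has self-pairing \(1 - 1/d = q/d\). The term
\([X_2]/d\) contributes nothing to the join, because a nontrivial character with a
zero entry does not occur in the cohomology of a Fermat hypersurface. By
\parref{inductive}, each join multiplies the pairing by \(\pm q\), which proves
(ii).

It also follows that, for \(b \in \fA_3\), the class \(\LL_{R,*}e_b\) is a sum of unit
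multiples of the vectors \(e_{b'}\) with \(b' = (c_1,-c_1,\ldots,c_m,-c_m,b)\). The
sum in (i) is therefore the \(W[\mathrm{U}_N]\)-module generated by all such
\(e_{b'}\). Now \(u_j(b') = u_j(b) \in \{0,-1\}\), and
\[
\partial(b',a) = \sum\nolimits_{j=0}^{f-1} \big(u_j(a) - u_j(b)\big)^+ \geq \mu(a).
\]
Equality holds for every \(a\) when \(u_0(b) = \cdots = u_{f-1}(b) = 0\), and such a
\(b\) exists by \parref{types}. So (i) follows from \parref{lattices}.

For (iii), choose a Hermitian vector \(x \in R \setminus R'\), and consider the
group of transvections \(y \mapsto y + t\beta(x,y)x\) with \(t^q + t = 0\). It acts
trivially on \(C_R\). It fixes \(R'\), and in suitable coordinates it acts on
\(C_{R'}\) as the group of translations in \parref{second-basis}. So it has no
invariants in \(\HH^1(C_{R'})\), and the equivariant map \(\LL_{R'}^*\LL_{R,*}\)
vanishes.
\end{proof}

Let \(\lambda \colon \Alb_\FF \to \Pic\) be the homomorphism given by the incidence
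divisor on \(\FF \times \FF\), that is, by the composite of \(\LL\) and its
transpose. It acts on Dieudonn\'e modules as \(\LL^*\LL_*\).

\begin{Corollary}\label{isogenies}
One has \(\iota^* \circ \lambda \circ \iota_* = \pm q^m\) on \(J\). So \(\iota_*\),
\(\lambda\), and \(\iota^*\) are purely inseparable isogenies of supersingular
abelian varieties, and \(\LL_* \colon \HH_1(\FF) \to H\) is injective with cokernel
of finite length.
\end{Corollary}

\begin{proof}
The identity is \parref{cones}(ii) and (iii). The rest follows because \(J\) is
supersingular and all the Dieudonn\'e modules involved have the same rank as
\(H\).
\end{proof}

The multiplier is given as \(q^{2m}\) in \cite[6.13]{Che23}, and the computation
above corrects it. This does not affect the theorem \cite[6.14]{Che23}, whose
proof needs only some power of \(p\), and neither statement is used in the
present proofs.

\begin{Theorem}\label{albanese}
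The map \(\LL_*\) identifies \(M(\Alb_\FF) = \HH_1(\FF)\) with
\(\bigoplus_a p^{\mu(a)}We_a\).
\end{Theorem}

\begin{proof}
By \parref{cones}(i) and \parref{isogenies}, it suffices to show that
\(\bigoplus_R \HH_1(C_R) \to \HH_1(\FF)\) is surjective, the sum being over all
\(R\). Dually, it suffices to show that
\[
\HH^1_{\mathrm{dR}}(\Alb_\FF) \to \bigoplus\nolimits_R \HH^1_{\mathrm{dR}}(C_R)
\]
is injective. The kernel is stable under Frobenius, which is nilpotent on the
source because \(\Alb_\FF\) is supersingular. A nonzero kernel would thus contain
a nonzero class killed by Frobenius, and such a class is a global \(1\)-form on
\(\Alb_\FF\). Igusa \cite{Igu55} showed that pullback of global \(1\)-forms along the
Albanese morphism of a smooth projective variety is injective. The pullback to
\(\FF\) would then contradict \parref{one-forms}.
\end{proof}

\section{Intermediate Jacobian}\label{section-jacobian}
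This Section builds an abelian variety from \(M_{\max}\) and shows in
\parref{universal} that it is the intermediate Jacobian. The degrees are then
read off in \parref{degrees}, and the embedding of \(\FF\) is proved in
\parref{embedding}.

\para{A candidate}\label{candidate}
A homomorphism \(\phi \colon \CHalg \to A(\kk)\) to the points of an abelian
variety is \emph{regular} if \(t \mapsto \phi(Z_t - Z_{t_0})\) is a morphism
\(T \to A\) for every pointed smooth projective variety \((T,t_0)\) and every
\(Z \in \mathrm{CH}^{m+1}(T \times X)\). The intermediate Jacobian is the target of
the initial regular homomorphism.

Identify \(M(\Alb_\FF)\) with its image in \(H\), which lies in \(M_{\max}\). Let
\(\Alb_\FF \to A\) be the purely inseparable isogeny with \(M(A) = M_{\max}\). Since
\(\LL^*\) carries \(H\) into \(\HH^1(\FF)\), the map \(\lambda\) factors through a purely
inseparable isogeny \(\lambda' \colon A \to \Pic\). This is bijective on points, so
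there is a homomorphism
\[
\phi := (\lambda')^{-1} \circ \LL^* \colon \CHalg \to A(\kk).
\]

This homomorphism is regular. Indeed, given \((T,t_0)\) and \(Z\), the map
\(t \mapsto \LL^*(Z_t - Z_{t_0})\) comes from a homomorphism \(\Alb_T \to \Pic\) that
acts on Dieudonn\'e modules as \(\LL^*Z_*\). The submodule \(Z_*\HH_1(T) \subseteq H\)
is stable under \(\sF\) and \(\sV\), so it lies in \(M_{\max}\). Therefore the
homomorphism lifts along \(\lambda'\) to a homomorphism \(\Alb_T \to A\), which acts
on Dieudonn\'e modules as \(Z_*\).

\begin{Lemma}\label{bijective}
The maps \(J(\kk) \to \CHalg \to A(\kk)\), given by the \(\LL_R\) and by \(\phi\), are
both bijective.
\end{Lemma}

\begin{proof}
Their composite comes from the purely inseparable isogeny \(J \to A\), so it
suffices to show that the first map is surjective. Let \(\Gamma\) be the
self-correspondence \(\sum_{R \subset P_0} \LL_{R,*}\LL_R^*\) of \(X\). It maps
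\(\CHalg\) into the image of \(J(\kk)\), and it acts on \(H\) as \(\pm q^m\) by
\parref{isogenies}. The rest of the cohomology of \(X\) is spanned rationally by
the powers of the hyperplane class \(\eta\). So there are rational numbers \(c_i\)
for which
\[
\Theta := \Delta_X \mp q^{-m}\Gamma - \sum\nolimits_i c_i\,\eta^{2m+1-i} \times \eta^i
\]
is homologically trivial.

The rational Chow motive of \(X\) is finite-dimensional in the sense of Kimura:
the construction in \parref{inductive} shows inductively that it is a summand of
a sum of Tate twists of motives of products of curves. A numerically trivial
endomorphism of such a motive is nilpotent by \cite[Proposition 7.5]{Kim05}, so
\(\Theta\) is nilpotent. The classes \(\eta^{2m+1-i} \times \eta^i\) act as zero on
\(\CHalg\). Expanding a vanishing power of \(\Theta\) and clearing denominators
gives an integer \(n \neq 0\) such that \(n \cdot \CHalg\) lies in the image of
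\(\Gamma\). Finally, \(\CHalg\) is divisible, being generated by images of Jacobians.
\end{proof}

\begin{Theorem}\label{universal}
The pair \((A,\phi)\) is the intermediate Jacobian of \(X\), and Theorem
\ref{thm-A} holds.
\end{Theorem}

\begin{proof}
By \parref{maximal}, there are cycles
\(\Gamma_1,\ldots,\Gamma_n \in \mathrm{CH}^{m+1}(X_3 \times X)\) with
\(\sum_i \Gamma_{i,*}H_3 = M_{\max}\). Let \(J'\) be the \(n\)-th power of the Jacobian
of \(X_3\), and let \(\Gamma \colon J'(\kk) \to \CHalg\) be the resulting map. By
\parref{candidate}, \(\phi \circ \Gamma\) comes from a homomorphism
\(g \colon J' \to A\) that is surjective on Dieudonn\'e modules. Then \(g\) is
surjective on Lie algebras, so it is surjective with smooth kernel. By
\parref{bijective}, \(\Gamma\) is surjective and kills the points of \(\ker g\).

Let \(\psi \colon \CHalg \to B(\kk)\) be any regular homomorphism. Then
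\(\psi \circ \Gamma\) comes from a homomorphism \(g' \colon J' \to B\). This kills the
points of the reduced scheme \(\ker g\), so \(g' = \bar{g} \circ g\) for a
homomorphism \(\bar{g} \colon A \to B\). Since \(\Gamma\) is surjective,
\(\psi = \bar{g} \circ \phi\). Since \(\phi\) is surjective, \(\bar{g}\) is unique.

Thus \(A = \Ab\). The isogenies \(\Alb_\FF \to A\) and \(\lambda'\) are \(\LL_*\) and
\(\LL^*\), as they agree with these on points. The first two lattices of Theorem
\ref{thm-A} are given by \parref{albanese} and \parref{maximal}. For the third,
\(M(\Pic) = \HH^1(\FF)\) is dual to \(\HH_1(\FF)\), and \(\LL^*\) is adjoint to \(\LL_*\).
So \(\LL^*\) identifies it with the dual of \(\bigoplus_a p^{\mu(a)}We_a\) in
\(H[1/p]\), which is \(\bigoplus_a p^{-\mu(-a)}We_a\).
\end{proof}

\para{Proof of Theorem \ref{thm-B}}\label{degrees}
By Theorem \ref{thm-A}, the degrees of \(\LL_*\) and \(\LL^*\) are \(p\) raised to the
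powers \(\sum_a (\mu(a) - \nu(a))\) and \(\sum_a (\mu(a) + \nu(a))\). Multiplication
by \(p\) permutes \(\fA_N\), and \(u_0(a) = m-i\) for exactly \(h^{i,2m+1-i}\) characters.
Therefore
\[
\sum\nolimits_a \mu(a) = f \sum\nolimits_{i = 0}^m (m-i)\,h^{i,2m+1-i},
\]
which gives the degree of \(\LL^* \circ \LL_*\). The maps \(\iota_*\) and \(\iota^*\) are
dual to one another, so they have the same degree. This degree is then determined
by \parref{isogenies}, since \(\dim J = \sum_{i=0}^m h^{i,2m+1-i}\).

The map \(\LL^*\) is an isomorphism exactly when \(\mu\) vanishes identically, that
is, when no character has \(S_0(a) \leq m\). Representing the \(a_i\) by integers in
\([1,q]\), such a character exists exactly when \(2m+3 \leq m(q+1)\). So the condition
is \(m(q-1) \leq 2\).

It remains to decide when \(\mu = \nu\). One has \(\mu(a) = \nu(a)\) exactly when some
initial or final segment of \(u_0(a),\ldots,u_{f-1}(a)\) contains every positive
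term and no negative term. This fails exactly when some positive term comes after
a negative term, and some positive term comes before a negative term. That cannot
happen if \(f \leq 2\). For \(f \geq 3\), there are three cases, each settled by the
criterion \(S_{j+1} \leq pS_j\) of \parref{types}. The criterion holds automatically
at any step where a positive \(S_j\) increases by at most \(1\).

If \((p,m) \neq (2,1)\), take the list \((-1,1,-1,0,\ldots,0)\). Over a full period,
the only steps at which \(S_j\) increases by more than \(1\) are from \(m\) to \(m+2\)
and from \(m+1\) to \(m+3\). Both are allowed, so \(\mu \neq \nu\).

If \((p,m) = (2,1)\) and \(f \geq 4\), take the list \((-1,1,0,-1,0,\ldots,0)\). The
only such step is from \(2\) to \(4\), which is allowed, so again \(\mu \neq \nu\).

If \((m,q) = (1,8)\), a failure requires the three terms to alternate in sign. Some
positive term is then immediately followed by a negative one, giving \(S_j \leq 1\)
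and \(S_{j+1} \geq 3\). This is not allowed, so \(\mu = \nu\). \qed

\para{Two illustrations}\label{examples}
Let \(m = 2\) and \(q = 8\). By \parref{types}, the only type whose three terms \(u_j\)
alternate in sign is \((S_0,S_1,S_2) = (4,2,4)\), and it has \(\mu = 1\) and \(\nu = 0\).
Its column sums are \((6,0,5)\), so it is shared by
\(\binom{7}{6}\binom{7}{0}\binom{7}{5} = 147\) characters. Multiplying by \(p^{\pm 1}\)
changes this type, so \(\sF\) and \(\sV\) vanish on \(M(\Ab)/M(\Alb_\FF)\). Hence
\(\ker\LL_* \cong \boldsymbol{\alpha}_2^{147}\).

In general, planes generate \(\CHalg\) by \parref{bijective}. When \(\LL_*\) is not an
isomorphism, they no longer generate the \(m\)-cycles over the function field \(K\) of
\(X_3\): the map \(\mathrm{CH}_0(\FF_K) \to \mathrm{CH}_m(X_K)\) is not surjective. For
otherwise every \(\Gamma\) in \parref{maximal} would factor through \(\LL\), up to
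cycles lying over closed points of \(X_3\). These act trivially on \(H_3\), so
\(M_{\max}\) would equal \(M(\Alb_\FF)\).

\medskip
The last result completes the proof of Theorem \ref{thm-C}.

\begin{Theorem}\label{embedding}
The composite \(\FF \to \Alb_\FF \to \Ab \to \Pic\) is a closed immersion. Hence so
are \(\FF \to \Alb_\FF\) and \(\FF \to \Ab\).
\end{Theorem}

\begin{proof}
Given a Hermitian \(m\)-plane \(P_0\), let \(O \subset \FF\) be the open set of \(P\) with
\(P \cap P_0^\perp = 0\). These sets cover \(\FF\) as \(P_0\) varies, by the following
induction on \(m\), which starts from the zero subspace. Hermitian isotropic
vectors span \(\kk^N\), so one of them, \(x\), is not orthogonal to \(P\). In
particular, \(x \notin P\). Apply the inductive hypothesis to the image of
\(P \cap x^\perp\) in \(x^\perp/x\), and let \(P_0\) be the preimage of the resulting
plane. Then \(P \cap P_0^\perp \subseteq P \cap \kk x = 0\).

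Fix \(P_0\), and let \(\psi \colon \FF \to J\) be the composite in the statement followed
by \(\iota^*\). Since \(\FF\) is proper, it suffices to show that \(\psi\) is unramified
at each \(P \in O\) and that \(\psi^{-1}(\psi(P)) = \{P\}\).

Choose coordinates \((x,z,y) \in \kk^{m+1} \times \kk \times \kk^{m+1}\) over
\(\FF_{q^2}\) in which \(P_0 = \{z = y = 0\}\) and \(X\) is given by
\(z^{q+1} = \sum_i (x_i^q y_i + x_i y_i^q)\). The planes in \(O\) are graphs \(x = Gy\),
\(z = \zeta y\), for a matrix \(G\) and a row vector \(\zeta\). This makes \(O\) a closed
subscheme of the affine space with coordinates \((G,\zeta)\).

Each Hermitian hyperplane \(R \subset P_0\) is cut out by \(w := \sum_i r_i^q x_i\) for a
nonzero \(r \in \FF_{q^2}^{m+1}\), and then \(R^\perp = \{y \in \kk r\}\). The locus
\(y = r\) in \(R^\perp/R\) meets \(C_R\) in the affine curve \(C_R^\circ\) with equation
\(z^{q+1} = w^q + w\). The family \(\LL_R\) maps onto the cone \(X \cap \PP R^\perp\),
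isomorphically away from \(R\). A plane \(P \in O\) meets this cone in the single
reduced point \((Gr,\zeta r,r)\), which is not in \(R\). Therefore \(\LL_R^*[P]\) is the
class of the point
\[
(w,z) = \Big(\sum\nolimits_{i,j} r_i^q G_{ij} r_j,\; \sum\nolimits_j \zeta_j r_j\Big)
\in C_R^\circ.
\]
Each \(C_R\) has positive genus and so embeds in its Jacobian. After a translation,
\(\psi\) thus factors through \(\prod_R C_R \subset J\), and it is given on \(O\) by this
formula.

As \(r\) varies, the displayed linear forms span all linear forms in \((G,\zeta)\). To
see this, take \(r\) to be a basis vector, or a basis vector plus \(t\) times another
with \(t = 1\) or \(t \notin \FF_q\). So \(O \to \prod_R C_R^\circ\) is a closed
immersion. In particular it is proper, which forces \(O\) to be closed in the
irreducible open set \(\psi^{-1}(\prod_R C_R^\circ)\), and so equal to it. Both
required properties of \(\psi\) follow.
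\end{proof}

\end{document}
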